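# A short proof of Hébert's factorization theorem for λ-presentable morphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hébert showed that the λ-presentable morphisms against which a class of objects is injective generate a functorial weak factorization system, although they may form a proper class. He also gave an analogue for orthogonality. We give a short, complete proof of both statements from textbook facts. It avoids the main input of the original proof, the theorem that every λ-presentable morphism is a pushout of a morphism between λ-presentable objects.

## 1. The theorem

Throughout, λ is an infinite regular cardinal and $\mathcal C$ is a locally λ-presentable category. A morphism $A\to X$ is *λ-presentable* if it is a λ-presentable object of the coslice $A/\mathcal C$.

For a class $\mathcal K$ of objects, $\mathcal K^\triangledown$ (resp. $\mathcal K^\top$) is the class of morphisms $w$ such that $\mathcal C(w,K)$ is surjective (resp. bijective) for every $K\in\mathcal K$. For a class $\mathcal N$ of morphisms:

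- $\mathcal N^\Box$ and ${}^\Box\mathcal N$ are the classes with the right and the left lifting property against $\mathcal N$. The corresponding classes for unique lifting are $\mathcal N^\downarrow$ and $\mathcal N^\uparrow$.
- $\mathrm{Ch}(\mathcal N)$ consists of the transfinite composites of members of $\mathcal N$, and $\mathrm{ReCh}(\mathcal N)$ of their retracts in the coslices $A/\mathcal C$.
- $\mathrm{Fc}_\lambda(\mathcal N)$ consists of the colimits, in the coslices $A/\mathcal C$, of small λ-filtered diagrams of members of $\mathcal N$. As in the proof in [H05], one morphism may occur at several vertices of the diagram.

A pair $(\mathcal L,\mathcal R)$ is a *weak factorization system* if $\mathcal L={}^\Box\mathcal R$, $\mathcal R=\mathcal L^\Box$, and every morphism is a composite $ge$ with $e\in\mathcal L$ and $g\in\mathcal R$. A *factorization system* is defined in the same way with unique lifting.

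**Theorem** (Hébert). *Let $\mathcal K$ be any class of objects of $\mathcal C$.*

**(a)** *If $\mathcal N$ is the class of λ-presentable members of $\mathcal K^\triangledown$, then $(\mathrm{ReCh}(\mathcal N),\mathcal N^\Box)$ is a functorial weak factorization system.*

**(b)** *If $\mathcal N_1$ is the class of λ-presentable members of $\mathcal K^\top$, then $(\mathrm{Fc}_\lambda(\mathcal N_1),\mathcal N_1^\downarrow)$ is a factorization system.*

Theorem 1.6 of [H05] is obtained by taking for $\mathcal K$ the objects injective, resp. orthogonal, to a given class $\mathcal M$ of λ-presentable morphisms.

### Previous work

For a *set* of generating morphisms, the weak factorization is Quillen's small object argument ([Q]; [B, Proposition 1.3]). The construction of the orthogonal factorization as a single filtered colimit goes back to Coste [C]; see also [HAR] and [An, Theorem 14]. These results do not apply directly here, because the domains of the members of $\mathcal N$ and $\mathcal N_1$ are arbitrarily large. Adámek, Hébert and Sousa [AHS] later obtained reflections and cellular weak reflections of objects for more general classes, which may also contain arbitrary epimorphisms.

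The only proof of the full theorem that I know is the one in [H05]. It rests on the *pushout theorem* of [H04]: every λ-presentable morphism is a pushout of a morphism between λ-presentable objects. For $\lambda=\omega$, Osmond [O, §2] gives a later proof of the pushout theorem, by lifting finite diagrams of such pushouts. Given that theorem, [H05] proves (a) by two diagram chases. For (b) it gives the construction and omits the verification.

### What is new

The statement is Hébert's, and the two constructions follow Quillen and Coste. The simplification is in the proof that they work for these proper classes.

1. **The pushout theorem is not needed.** In (a), the cancellation rule "$w'w\in\mathcal K^\triangledown$ implies $w\in\mathcal K^\triangledown$" replaces the main diagram chase. It applies to every small approximation of a morphism, so no exact presentation is required. The three-line lemma in §2 suffices.
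2. **Functoriality is immediate.** We use Quillen's construction and simply omit some cells. No skeleton of a category of factorizations has to be chosen at each stage.
3. **Part (b) is proved in full**, with one coequalizer for the existence of lifts and one for their uniqueness. Unlike [An] and [O], we never lift diagrams of presentations.

## 2. Preliminaries

We quote only the following textbook facts. For the first two, see [AR, Chapter 1].

**(F1)** Each coslice of $\mathcal C$ is locally λ-presentable. In a locally λ-presentable category, the λ-presentable objects are closed under λ-small colimits and form a set up to isomorphism.

**(F2)** Fix a set $I$ of representatives of the morphisms between λ-presentable objects. Every morphism is a λ-filtered colimit, in the arrow category, of members of $I$.

**(F3)** Each class ${}^\Box\mathcal R$ is closed under pushouts, transfinite composites and retracts. Each class $\mathcal R^\uparrow$ is closed under pushouts and under colimits in each coslice. This applies to $\mathcal K^\triangledown$ and $\mathcal K^\top$, with $\mathcal R=\{K\to1\mid K\in\mathcal K\}$.

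The functors $A\sqcup-\colon\mathcal C\to A/\mathcal C$ and $A'\sqcup_A-\colon A/\mathcal C\to A'/\mathcal C$ preserve λ-presentable objects, since their right adjoints preserve filtered colimits. In particular $\mathcal N$ and $\mathcal N_1$ are stable under pushouts. Moreover, $X\sqcup_CD$ is the pushout of $X\leftarrow A\sqcup C\to A\sqcup D$ in $A/\mathcal C$, so (F1) gives:

**(P)** If $A\to X$ is λ-presentable and $C,D$ are λ-presentable objects, then $A\to X\sqcup_CD$ is λ-presentable.

A lifting problem against $g\colon E\to B$ can be pushed out along its map into $E$ without changing its set of solutions. This gives the usual test:

**(T)** We have $g\in\mathcal N^\Box$ if, for every factorization $E\xrightarrow{n}Y\xrightarrow{y}B$ of $g$ with $n\in\mathcal N$, there is $\rho\colon Y\to E$ with $\rho n=1$ and $g\rho=y$. Likewise $g\in\mathcal N_1^\downarrow$ if $\rho$ exists and is unique whenever $n\in\mathcal N_1$.

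For $z\colon C\to D$ in $I$ and $u\colon C\to X$, write $z_u\colon X\to X\sqcup_CD$ for the pushout of $z$ along $u$. It is λ-presentable by (P). The following easy observation is due to Hébert (see [H05, 1.3(3)]).

**Lemma.** *Let $n\colon E\to Y$ be λ-presentable. There are $z\colon C\to D$ in $I$, $u\colon C\to E$, and morphisms $Y\xrightarrow{s}P\xrightarrow{r}Y$, where $P=E\sqcup_CD$, such that*
$$sn=z_u,\qquad rz_u=n,\qquad rs=1_Y .$$

*Proof.* By (F2), write $n$ as a λ-filtered colimit of members $C_i\to D_i$ of $I$. Colimits commute with pushouts, so $\operatorname{colim}_i(E\sqcup_{C_i}D_i)=E\sqcup_EY=Y$ in $E/\mathcal C$. Since $n$ is λ-presentable, $1_Y$ factors under $E$ through one term of this colimit. ∎

When using the lemma, we write $j\colon D\to P$ for the other pushout injection.

## 3. Proof of (a)

If a morphism extends along $w'w$, then it extends along $w$. Hence
$$w'w\in\mathcal K^\triangledown\ \Longrightarrow\ w\in\mathcal K^\triangledown. \tag{$*$}$$

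**Construction.** For $g\colon X\to B$, let $S(g)$ be the set of triples
$$(z\colon C\to D,\quad u\colon C\to X,\quad v\colon D\to B)$$
with $z\in I$, $gu=vz$ and $z_u\in\mathcal K^\triangledown$. Let $X\to X^+$ be the wide pushout of the morphisms $z_u$, one for each triple. Let $g^+\colon X^+\to B$ be induced by $g$ and the morphisms $v$. Each $z_u$ lies in $\mathcal N$, so attaching the cells one at a time, in some well-order, shows that $X\to X^+$ lies in $\mathrm{Ch}(\mathcal N)$.

A morphism of arrows $(a,b)\colon g\to g'$ sends $(z,u,v)$ to $(z,au,bv)$. This triple lies in $S(g')$ because $z_{au}$ is a pushout of $z_u$. Mapping each copy of $D$ identically to the corresponding copy makes the factorization $X\to X^+\to B$ functorial.

Given $f\colon A\to B$, define $f_\alpha\colon A_\alpha\to B$ for $\alpha\le\lambda$ by $f_0=f$, $f_{\alpha+1}=f_\alpha^+$, and colimits at limit ordinals. Put $E=A_\lambda$ and $g=f_\lambda$. We obtain a functorial factorization $A\xrightarrow{e}E\xrightarrow{g}B$. Each $k_\alpha\colon A_\alpha\to E$, including $e=k_0$, lies in $\mathrm{Ch}(\mathcal N)\subseteq\mathcal K^\triangledown$.

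**Lifting.** We apply (T). Let $g=yn$ with $n\in\mathcal N$, and take $z,u,r,s$ from the lemma. Since $C$ is λ-presentable, $u=k_\alpha u'$ for some $\alpha<\lambda$. Then
$$(nk_\alpha)\,u'=nu=(rj)\,z,$$
so $nk_\alpha$ factors through $z_{u'}$. As $nk_\alpha\in\mathcal K^\triangledown$, rule $(*)$ gives $z_{u'}\in\mathcal K^\triangledown$.

Thus $(z,u',yrj)\in S(f_\alpha)$. The cell attached for this triple gives $d\colon D\to E$ with $dz=u$ and $gd=yrj$. The induced morphism $h=(1_E,d)\colon P\to E$ satisfies $hz_u=1$ and $gh=yr$. Hence $\rho=hs$ satisfies $\rho n=1$ and $g\rho=y$. So $g\in\mathcal N^\Box$.

**The left class.** By (F3), $\mathcal N\subseteq\mathrm{ReCh}(\mathcal N)\subseteq{}^\Box(\mathcal N^\Box)$, and therefore $\mathrm{ReCh}(\mathcal N)^\Box=\mathcal N^\Box$. If $f\in{}^\Box(\mathcal N^\Box)$, factor it as $f=ge$ as above. Lifting $f$ against $g$ gives $t$ with $tf=e$ and $gt=1$. So $f$ is a retract of $e$ in $A/\mathcal C$, and ${}^\Box(\mathcal N^\Box)=\mathrm{ReCh}(\mathcal N)$. ∎

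## 4. Proof of (b)

The class $\mathcal K^\top$ has the two-out-of-three property, because bijections do. By (F1) and (F3), $\mathcal N_1$ is closed under λ-small colimits in each coslice.

**Construction.** Given $f\colon A\to B$, let $\mathcal D$ be the category of factorizations $A\to X\to B$ of $f$ whose first morphism lies in $\mathcal N_1$. Its morphisms are all morphisms under $A$ and over $B$. It is essentially small and has λ-small colimits, so it is λ-filtered.

Let $A\xrightarrow{e}E\xrightarrow{g}B$ be the colimit of these factorizations, with injections $k_X\colon X\to E$. Then $e\in\mathrm{Fc}_\lambda(\mathcal N_1)\subseteq\mathcal K^\top$, and each $k_X$ lies in $\mathcal K^\top$ by two-out-of-three. We check that $g\in\mathcal N_1^\downarrow$ using (T).

**Existence of lifts.** Let $g=yn$ with $n\in\mathcal N_1$, and take $z,u,r,s$ from the lemma. Since $rs=1$, the morphism $r$ is the coequalizer of $1_P$ and $sr$. These two morphisms agree on $E$, so $r$ is also the coequalizer of
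$$j,\ srj\colon D\rightrightarrows P.$$

Factor $u$ through some $k_{X_0}$. Then $P$ is the λ-filtered colimit of the objects $X\sqcup_CD$, indexed by $X_0/\mathcal D$. Since $D$ is λ-presentable, there is a term $Q=X\sqcup_CD$ to which both $j$ and $srj$ lift. Let $Q\to Z$ be the coequalizer of the two lifts. We obtain a diagram
$$
\begin{array}{ccccc}
X&\longrightarrow&Q&\longrightarrow&Z\\
{\scriptstyle k_X}\big\downarrow&&\big\downarrow&&\big\downarrow{\scriptstyle w}\\
E&\xrightarrow{\ z_u\ }&P&\xrightarrow{\ r\ }&Y .
\end{array}
$$
The left square is a pushout by the definitions of $Q$ and $P$. The right square is a pushout because $r$ is the coequalizer of the composites $D\rightrightarrows Q\to P$. So $w$ is a pushout of $k_X$ and lies in $\mathcal K^\top$.

The composite $A\to Z\xrightarrow{w}Y$ is $ne\in\mathcal K^\top$, so $A\to Z$ lies in $\mathcal K^\top$. It is λ-presentable by two applications of (P), as $Z=Q\sqcup_{D\sqcup D}D$. Hence $A\to Z\xrightarrow{yw}B$ is an object of $\mathcal D$, and $X\to Z$ is a morphism of $\mathcal D$. The morphisms $1_E$ and $k_Z$ therefore induce
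$$\rho\colon Y=E\sqcup_XZ\to E.$$
We have $\rho n=1$. Also $g\rho=y$, because $g=yn$ and $gk_Z=yw$.

**Uniqueness of lifts.** Let $\rho,\rho'$ be two solutions and let $q\colon E\to E'$ be their coequalizer. In $E/\mathcal C$, the object $q$ is a coequalizer of two morphisms $n\rightrightarrows1_E$, so $q\in\mathcal N_1$. Since $g\rho=g\rho'$, the morphism $g$ factors through $q$. The existence part, applied to $q$, shows that $q$ is a split monomorphism. Hence $\rho=\rho'$.

**The left class.** By (F3), $\mathcal N_1\subseteq\mathrm{Fc}_\lambda(\mathcal N_1)\subseteq(\mathcal N_1^\downarrow)^\uparrow$, and therefore $\mathrm{Fc}_\lambda(\mathcal N_1)^\downarrow=\mathcal N_1^\downarrow$. If $f\in(\mathcal N_1^\downarrow)^\uparrow$, factor it as $f=ge$ as above and choose $t$ with $tf=e$ and $gt=1$. Both $tg$ and $1_E$ solve the same lifting problem of $e$ against $g$, so $tg=1_E$. Thus $f\cong e$ in $A/\mathcal C$, and $(\mathcal N_1^\downarrow)^\uparrow=\mathrm{Fc}_\lambda(\mathcal N_1)$. ∎

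## 5. Remarks

1. The proof of (a) works for any class that contains the isomorphisms, is closed under pushouts and transfinite composites, and satisfies $(*)$. So it applies directly to monomorphisms of modules, and to pure monomorphisms in a locally finitely presentable category. These examples are treated in [H05, 2.3 and 2.4].

2. The individual devices in §4 are familiar. Writing a retract as a coequalizer is the usual way to see that a retract of a finitely presented algebra is finitely presented. Lifting a morphism into $E\sqcup_CD$ to some $X\sqcup_CD$ is the idea of [An, Sub-lemma 12]. The uniqueness step is a form of the standard codiagonal argument.
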